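\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The range and the local value distribution of Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every irrational $\al$, the sequence $\prod_{n\le N}(1-e^{2\pi in\al})$ is either bounded away from zero or dense in the complex plane. For its modulus, the Sudler product $P_N(\al)$, we obtain a power saving in $\sum_{N\le M}P_N(\al)^{it}$ that is uniform over all irrationals. Hence the values $\log P_N(\al)$, $N\le M$, follow a smooth density down to intervals of length $M^{-c}$. We deduce Benford's law for every irrational $\al$, and local limit theorems in polynomially short intervals. For almost every $\al$, we show that these values leave only polynomially small gaps in a range of optimal length.
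\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\al$ be irrational. We consider the $q$-Pochhammer symbol at $q=e^{2\pi i\al}$ and its modulus, the Sudler product:
\[
Z_N(\al):=\prod_{n=1}^N\bigl(1-e^{2\pi in\al}\bigr),\qquad P_N(\al):=\prod_{n=1}^N|2\sin(\pi n\al)|.
\]
Erd\H{o}s and Szekeres \cite{ES} asked whether $P_N(\al)$ always oscillates between $0$ and $\infty$. Lubinsky \cite{Lu} confirmed this when the partial quotients $a_k$ of $\al$ are unbounded, but Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} found that $\inf_NP_N(\al)>0$ for the Golden Ratio. The infimum is now known to vanish if $\limsup a_k\ge7$ \cite{H2}, and to be positive if $\limsup a_k\le3$ \cite{GH}.

The value distribution of the product is described by the measures
\[
\mu_M(I):=\frac1M\,\#\{1\le N\le M:\log P_N(\al)\in I\}.
\]
Borda \cite{Bo} showed that $\mu_M$ has variance of order $\log M$ for badly approximable $\al$, and proved a central limit theorem for $\al=[0;a,a,\ldots]$. For typical $\al$, single large partial quotients dominate instead. Improving another theorem of Borda, Hauke showed the following.

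\medskip
\noindent{\bf Theorem A} (Hauke, \cite[Theorems 1 and 2]{H1}). {\it If $\psi>0$ is non-decreasing and $\sum_k1/\psi(k)$ diverges, then for almost every $\al$ the inequality $\log P_N(\al)\le-\psi(\log N)$ holds on a set of upper density $1$, and $\log P_N(\al)\ge\psi(\log N)$ holds on a set of upper density at least $1/2$.}
\medskip

These distributional results see $\log P_N(\al)$ only on scales that tend to infinity. They do not decide, for example, whether $P_N(\al)$ comes arbitrarily close to $3$. In this paper we study which values are approached, and how often. Our first result turns the question of Erd\H{o}s and Szekeres into a dichotomy.

\begin{theorem}\label{dense}
For every irrational $\al$, either $\inf_NP_N(\al)>0$, or the sequence $(Z_N(\al))_{N\ge1}$ is dense in $\mathbb C$.
\end{theorem}

Our main result describes $\mu_M$ on small scales. It needs no Diophantine condition, and none of its constants depends on $\al$.

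\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following hold for every irrational $\al$ and every integer $M\ge2$.
\begin{itemize}
\item[(a)] For all real $t$ with $|t|\le M^c$,
\[
\frac1M\sum_{N=1}^MP_N(\al)^{it}\ll M^{-c\min(1,t^2)}.
\]
\item[(b)] There is a smooth function $\rho_M:\mathbb R\to\mathbb R$ such that, for all bounded intervals $I$ and all $j\ge0$,
\[
\mu_M(I)=\int_I\rho_M(y)\dd y+O(M^{-c}),\qquad \|\rho_M^{(j)}\|_\infty\ll_j(\log M)^{-(j+1)/2}.
\]
\end{itemize}
If $M$ is the denominator of a convergent of $\al$, both statements remain true with $1,\ldots,M$ replaced by any $M$ consecutive positive integers.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} The sequence $(\log_{10}P_N(\al))_{N\le M}$ has discrepancy $O(M^{-c/2})$ modulo $1$, uniformly in the irrational $\al$. In particular, $P_N(\al)$ obeys Benford's law.

{\rm(ii)} Suppose that the distribution of $(\log P_N(\al)-m_M)/\sigma_M$, $N\le M$, tends to the standard normal law, with $\sigma_M\asymp\sqrt{\log M}$. By \cite[Theorem 2]{Bo}, this is the case for all $\al=[0;a,a,\ldots]$. Then, uniformly over bounded intervals with $|I|\ge M^{-c/2}$,
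\[
\mu_M(I)=\frac1{\sqrt{2\pi}\,\sigma_M}\int_Ie^{-(y-m_M)^2/(2\sigma_M^2)}\dd y+o\Bigl(\frac{|I|}{\sigma_M}\Bigr).
\]
\end{corollary}

For almost every $\al$, we obtain a local limit theorem at the times that are responsible for Theorem A. Put
\[
f(x):=\log|2\sin\pi x|,\qquad\Lambda(u):=\int_0^uf(x)\dd x,\qquad V:=\Lambda(5/6)\approx0.1615,
\]
and
\[
D(z):=\sum_{0<u<1,\ \Lambda(u)=z}\frac1{|f(u)|},\qquad|z|<V.
\]
On $[0,1]$, the function $\Lambda$ decreases from $0$ to $\Lambda(1/6)=-V$, increases through $\Lambda(1/2)=0$ to $V$, and then decreases to $0$. Thus $D$ is positive and continuous, and $D(0)=1/\log2$. We write $q_K$ for the denominators of the convergents of $\al$.

\begin{theorem}\label{local}
For almost every $\al$, the quotient $a_K/(K\log K)$ is unbounded, and the following holds along every sequence of indices $K$ on which it tends to infinity. For fixed $\eps>0$,
\[
\#\{1\le N\le q_K:\log P_N(\al)\in I\}\sim q_{K-1}\int_ID(y/a_K)\dd y,
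\]
uniformly over intervals $I\subseteq[-(V-\eps)a_K,(V-\eps)a_K]$ with $|I|\ge q_K^{-c/2}$.
\end{theorem}

The last theorem concerns all large times.

\begin{theorem}\label{gaps}
For every $\eps\in(0,1)$ there is $\kappa>0$ with the following property. For almost every $\al$ and all sufficiently large $M$, every interval of length $M^{-\kappa}$ in the range
\[
|y|\le(1-\eps)\frac{12V}{\pi^2}\log M\log\log M
\]
contains $\log P_N(\al)$ for some $N\le M$.
\end{theorem}

\subsection*{Remarks on the theorems and further research}
\begin{itemize}
\item The constant $12V/\pi^2$ in Theorem \ref{gaps} is best possible, by \eqref{extreme} below. The bound for $\|\rho_M\|_\infty$ in Theorem \ref{main} has the right order for every badly approximable $\al$, by Borda's variance estimate.
\item By Theorem \ref{local}, for almost every $\al$ and \emph{every} $y>0$, the inequality $|P_N(\al)-y|<N^{-c/3}$ has infinitely many solutions.
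\item Taking $2\pi\al=10^{-j}$ and letting $j\to\infty$ in Corollary \ref{cor}\,(i), one recovers Benford's law for $N!$, due to Diaconis \cite{Di}.
\item Cocycles with a logarithmic singularity were studied by Fr\k{a}czek and Lema\'nczyk \cite{FrL} (weak mixing) and by Fayad and Lema\'nczyk \cite{FaL} (ergodicity for almost every $\al$). Ergodicity gives dense Birkhoff sums for almost every starting point, whereas the Sudler product starts at the singularity itself. Power savings for twisted ergodic integrals are known for typical translation flows \cite{Fo}.
\item We have not optimized $c$. It would be interesting to know whether the exponent $c/3$ above can be replaced by any number below $1$.
\end{itemize}

\section{Notation and preliminary results}

\subsection{Notation}
Implied constants and the positive constants $C,C_0,c_1,c_2$ are absolute unless stated otherwise; $C$ may change from line to line. For real $x$, $\|x\|$ is the distance to the nearest integer. The norm of $L^2(\mathbb R/\mathbb Z)$ is $\|\cdot\|_2$. By periodicity and complex conjugation, we may assume $0<\al<1/2$. We set
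\[
S_N(x):=\sum_{n=1}^Nf(x+n\al),\qquad X_N:=S_N(0)=\log P_N(\al),
\]
so that $X_{N+h}=X_N+S_h(N\al)$. We will use
\[
f\le\log2,\quad f(x)=\log\|x\|+O(1),\quad|f'(x)|\le\|x\|^{-1},\quad-f''(x)\asymp\|x\|^{-2},
\]
and the identity $\sum_{n=1}^qf(x+n/q)=f(qx)$. Van der Corput's lemma states that $\int e^{i\psi}\ll\gamma^{-1/2}$ over any interval on which $\psi''\le-\gamma<0$.

\subsection{Continued fractions}
For the following facts, see \cite{RS}. Let $p_k/q_k$ be the convergents of $\al=[0;a_1,a_2,\ldots]$, and let $\delta_k:=|q_k\al-p_k|=\|q_k\al\|$. Then $q_{k+2}\ge2q_k$ and
\begin{equation}\label{cf}
\frac1{q_{k+1}+q_k}\le\delta_k\le\frac1{q_{k+1}},\qquad\|n\al\|\ge\delta_k\quad(0<n<q_{k+1}).
\end{equation}
Hence the points $x+n\al$, $1\le n\le q_k$, are $1/(2q_k)$-separated modulo $1$, and they lie within $\delta_k$ of the equally spaced points $x+np_k/q_k$. In particular, every point of the circle is within $3/(2q_k)$ of one of them. The Denjoy--Koksma inequality states that
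\[
\sum_{n=1}^{q_k}F(x+n\al)\ll\operatorname{Var}(F)
\]
for every $1$-periodic $F$ of bounded variation and mean zero.

The integers $0\le N<q_K$ correspond bijectively to the Ostrowski expansions $N=\sum_{k<K}b_kq_k$, where $0\le b_k\le a_{k+1}$, $b_0<a_1$, and $b_{k-1}=0$ if $b_k=a_{k+1}$. One always has $\sum_{k<l}b_kq_k<q_l$.

\subsection*{Metrical results}
These are needed only for Theorems \ref{local} and \ref{gaps}. Almost every $\al$ has the following properties.
\begin{itemize}
\item (Bernstein, see \cite{RS}) We have $a_k\le k\log^2k$ for all large $k$, and $a_k\ge k\log k\log\log k$ infinitely often.
\item (Diamond and Vaaler \cite{DV}) $\sum_{j\le k}a_j-\max_{j\le k}a_j\sim k\log k/\log2$.
\item (Khintchine and L\'evy, see \cite{RS}) $\log q_k\sim\pi^2k/(12\log2)$.
\item (Borda \cite[Theorem 7]{Bo}) For either choice of sign,
\begin{equation}\label{extreme}
\liminf_{M\to\infty}\frac{\max_{N\le M}(\pm X_N)}{\log M\log\log M}=\frac{12V}{\pi^2}.
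\end{equation}
\item (Reflection principle, from \cite[Propositions 2 and 3]{AB1}) For large $K$ and $0\le N<q_K$,
\begin{equation}\label{reflect}
X_N+X_{q_K-1-N}=\log q_K+O(\log K).
\end{equation}
\end{itemize}

\section{Heuristic behind the proofs}

Between its singularities, $S_h$ is strictly concave, whatever $\al$ is. So $e^{itS_{q_k}(x)}$ cannot be nearly constant on an arc of length $1/q_k$. Averaging $e^{itX_N}$ over a few shifts of $N$ by multiples of $q_k$ therefore causes some cancellation. To reach a power of $M$, we have to multiply these gains over many scales. This works because an average over short shifts is almost constant on the much shorter arcs belonging to the next scale. We thus alternate between an $L^2$ contraction and a regularity estimate, a scheme introduced by Dolgopyat \cite{Do} for Anosov flows.

Two difficulties are specific to our situation. The singularities rule out Lipschitz estimates, so we measure regularity by an $L^2$ modulus of continuity. Also, a large partial quotient skips many scales. In that case the singularities form clusters and their curvatures add up, which gains a power of the partial quotient. This is the reason for the uniformity in $\al$.

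Once Theorem \ref{main} is known, it suffices for Theorems \ref{local} and \ref{gaps} to count values in slowly growing windows. For Theorem \ref{dense}, we show that the non-zero limits of $Z_N$ with $\|N\al\|\to0$ form a group, in analogy with Schmidt's essential values \cite{Sch}. The singularity of $f$ then prevents this group from being a proper subgroup of $\mathbb C^*$.

\section{Proof of the theorems}

\subsection{Preparatory results on shifted products}
Estimates related to parts (i) and (ii) of the next lemma appear in \cite{AB2,Lu}. We need versions that hold for every shift.

\begin{lem}\label{block}
Let $q=q_k$, $\beta=q\delta_k$, $L_k=\log(2\max(1,a_1,\ldots,a_k))$ and $d(x)=\min_{1\le n\le q}\|x+n\al\|$.
\begin{itemize}
\item[(i)] $S_q(x)=\log(qd(x))+O(1+\beta L_k)$.
\item[(ii)] If $\|qx\|\ge2\beta$, then $S_q(x)=f(qx)+O(\beta L_k+\beta/\|qx\|)$.
\item[(iii)] If $I$ is an arc with $|I|\le1/q$ and if $|u|\le1/q$, then
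\[
\int_I|S_q(x+u)-S_q(x)|^2\dd x\ll|u|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $F(x)=f'(x)$ if $\|x\|\ge2/q$, and $F(x)=0$ otherwise. We claim that
\begin{equation}\label{cot}
\sum_{n=1}^mF(x+n\al)\ll qL_k\qquad(m\le q).
\end{equation}
For $m=q$, the Denjoy--Koksma inequality even gives $O(q)$. For $m<q$, write $F=\sum_{j<k}F_j$, where $F_j$ is the restriction of $f'$ to $2/q_{j+1}\le\|x\|<2/q_j$. This is an odd function of variation $O(q_{j+1})$. The Ostrowski expansion splits $\{1,\ldots,m\}$ into at most $a_{j+2}+\dots+a_k$ segments whose lengths are convergent denominators, and one segment shorter than $q_{j+1}$. Each of the former contributes $O(q_{j+1})$ to the sum of $F_j$. The latter contributes $O(q_{j+1}\log(2a_{j+1}))$, as its points are $1/(2q_{j+1})$-separated. Summing over $j$ and using $\sum_{l\le k}a_lq_{l-1}\le\sum_{l\le k}q_l\ll q$ proves \eqref{cot}.

Call $n\le q$ \emph{near} if $\|x+n\al\|<2/q$; there are $O(1)$ such indices. For the other indices, Taylor's formula gives
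\[
f(x+n\al)-f(x+np_k/q)=n(\al-p_k/q)F(x+n\al)+O\bigl(\delta_k^2\|x+n\al\|^{-2}\bigr).
\]
By partial summation, \eqref{cot} and separation, these terms sum to $O(\beta L_k+\beta^2)$. As $\beta\le1$,
\[
S_q(x)=f(qx)+\sum_{n\text{ near}}\bigl(f(x+n\al)-f(x+np_k/q)\bigr)+O(\beta L_k).
\]
Under the assumption of (ii), we have $\|x+np_k/q\|\ge\|qx\|/q\ge2\delta_k$, so every remaining summand is $O(\beta/\|qx\|)$. This proves (ii).

For (i), we may assume $qx\notin\mathbb Z$ by continuity. Among the near indices, the smallest $\|x+n\al\|$ is $d(x)$, the smallest $\|x+np_k/q\|$ is $\|qx\|/q$, and all other such distances are $\asymp1/q$. Now use $f(y)=\log\|y\|+O(1)$.

For (iii), only $O(1)$ indices are near for some $x$ within $1/q$ of $I$. On this neighbourhood, the sum over the other indices has derivative $O(q)$, by the case $m=q$ above. It remains to note that Parseval's identity gives $\|f(\cdot+u)-f\|_2^2\ll\sum_{m\ge1}\min(m^{-2},u^2)\ll|u|$.
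\end{proof}

Since $qd(x)\le3/2$ and $\beta\le1/a_{k+1}$, part (i) shows that for all $x$ and all Ostrowski expansions $r=\sum_{j<l}b_jq_j$,
\begin{equation}\label{upper}
S_{q_k}(x)\le CL_k,\qquad S_r(x)\le C\sum_{j<l}(b_j+L_j).
\end{equation}
Next we describe the effect of a large partial quotient. The role of $\Lambda$ in this context is known from \cite{AB2,H1}.

\begin{lem}\label{large}
Let $k\to\infty$ along a sequence on which $a:=a_{k+1}\to\infty$ and $a\ge\max_{j\le k}a_j$. Put $q=q_k$ and $\delta=\delta_k$. For $0\le N<q_{k+1}-q$ and fixed $\eta>0$, we have uniformly
\begin{align}
X_{N+q}-X_N&=\log(\|N\delta\|+1/a)+O(1),\label{step1}\\
X_{N+q}-X_N&=f(N\delta)+o(1)\qquad\text{if }\|N\delta\|\ge\eta.\label{step2}
\end{align}
If $r$ denotes the remainder of $N$ modulo $q$, then uniformly for $0\le N<q_{k+1}$,
\begin{equation}\label{profile}
X_N=X_r+a\Lambda(N\delta)+o(a).
\end{equation}
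\end{lem}

\begin{proof}
Apply Lemma \ref{block} with $x=N\al$. Here $\beta\sim1/a$, $\beta L_k\to0$ and $\|qx\|=\|N\delta\|$, which gives \eqref{step2}. Moreover, $|qd(x)-\|qx\||\le\beta$, and $qd(x)\ge\beta$ by \eqref{cf}. Hence $qd(x)\asymp\|N\delta\|+1/a$, which gives \eqref{step1}. Now sum these increments over $N'=r,r+q,\ldots,N-q$. The points $N'\delta\in[0,1)$ have spacing $\beta$. Those with $\|N'\delta\|<\eta$ contribute $O(a\eta\log(1/\eta))$, and the others form a Riemann sum. Letting $\eta\to0$ yields \eqref{profile}.
\end{proof}

The last preparatory lemma is the source of all cancellation.

\begin{lem}\label{osc}
Let $q=q_k$, let $s\ge1$ be an integer, let $\xi>0$, and let $I$ be an arc with $|I|\le1/q$. Then
\[
\int_Ie^{i\xi S_{sq}(x)}\dd x\ll\frac1{q\sqrt\xi}.
\]
If $s^{3/2}\le q_{k+1}/q$, the integral is $O(1/(q\sqrt{\xi s}))$.
\end{lem}

\begin{proof}
The singularities $-n\al$, $1\le n\le sq$, divide the circle into gaps $J$ of length at most $3/q$. On $J$ we have $-S_{sq}''\gg|J|^{-2}$. We also have $-S_{sq}''\gg sq^2$, since each of the $s$ groups of $q$ consecutive singularities has a member within $3/(2q)$ of any given point. By van der Corput's lemma, $I\cap J$ contributes
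\[
\ll\xi^{-1/2}\min\bigl(|J|,1/(q\sqrt s)\bigr).
\]
The gaps meeting $I$ have total length at most $7/q$, which proves the first bound. If $s^{3/2}\le q_{k+1}/q$, all singularities lie in the arcs of radius $1/(q\sqrt s)\ge s\delta_k$ around the multiples of $1/q$. The gaps that meet $I$ and lie in the union of these arcs have total length $O(1/(q\sqrt s))$, and only $O(1)$ other gaps meet $I$.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}
Assume that $\inf_NP_N(\al)=0$. Write $Z_N=Z_N(\al)$ and $\Pi_n(x)=\prod_{j=1}^n(1-e^{2\pi i(x+j\al)})$, so that $Z_{N+n}=Z_N\Pi_n(N\al)$. Let $G$ be the set of all limits in $\mathbb C^*$ of sequences $Z_{N_j}$ with $N_j\ge1$ and $\|N_j\al\|\to0$. It is closed in $\mathbb C^*$, and we show that $G=\mathbb C^*$. First,
\begin{equation}\label{closed}
z_j\in G,\quad\|N_j\al\|\to0,\quad z_jZ_{N_j}\to z\ne0\quad\Longrightarrow\quad z\in G.
\end{equation}
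Indeed, for fixed $j$, the continuity of $\Pi_{N_j}$ shows that $z_jZ_{N_j}$ is a limit of numbers $Z_{N+N_j}$ with $\|N\al\|\to0$. In particular, $G$ is closed under multiplication.

\emph{Step 1: there is $B=B(\al)$ such that every interval $[y,y+B]$ contains $\log|z|$ for some $z\in G$.} By compactness, it suffices to find $N\ge1$ with $X_N\in[y,y+B]$ and $\|N\al\|$ arbitrarily small.

If the partial quotients are unbounded, use Lemma \ref{large} with $N=bq$, $a/6\le b\le5a/6$. Then $\|N\al\|\le1/q$, and $X_N$ moves from $-(V+o(1))a$ to $(V+o(1))a$ with increments at most $\log2+o(1)$. So $B=1$ works.

If they are bounded, \eqref{upper} gives $B$ with $S_{q_k}\le B$ for all $k$. By Lemma \ref{block}\,(i), $X_{q_k-1}=X_{q_k}-f(\delta_k)=\log q_k+O_\al(1)$. Hence $X_N$ is unbounded in both directions. Fix $l$. Take $N$ with $X_N<y-q_l$, and increase it by at most $q_l$ to get $N_-$ with $\|N_-\al\|\le2/q_l$ and $X_{N_-}<y$. Take $N_+>N_-$ with $X_{N_+}>y+q_l$, and write
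\[
N_+-N_-=r+\sum_{k\ge l}b_kq_k,\qquad0\le r<q_l,\quad0\le b_k\le a_{k+1}.
\]
Then $X_{N_+-r}>y$. Walk from $N_-$ to $N_+-r$, adding one $q_k$ at a time. Every $N$ visited satisfies $\|N\al\|\le2/q_l+\sum_{k\ge l}a_{k+1}\delta_k\ll1/q_l$, and the first one with $X_N\ge y$ has $X_N\le y+B$. Let $l\to\infty$.

\emph{Step 2: $G$ is a group.} Given $z\in G$, Step 1 provides $w\in G$ with $|w|\ne1$ and $\log|z|\cdot\log|w|\le0$. The group $\mathbb C^*/w^{\mathbb Z}$ is compact, so there are integers $n_j\to\infty$ and $l_j$ with $z^{n_j}w^{l_j}\to z^{-1}$. Comparing moduli shows that $l_j\ge0$ for large $j$. Thus $z^{-1}\in G$.

\emph{Step 3: $G=\mathbb C^*$.} By duality, it suffices to show that a character
\[
\chi(z)=|z|^{it}(z/|z|)^m\qquad(t\in\mathbb R,\ m\in\mathbb Z)
\]
that equals $1$ on $G$ is trivial. If $\|N_j\al\|\to0$, Step 1 gives $z_j\in G$ such that $z_jZ_{N_j}$ stays in a compact subset of $\mathbb C^*$. All its limit points lie in $G$ by \eqref{closed}, so $\chi(Z_{N_j})\to1$. Since $\Pi_n(N\al)=Z_{N+n}/Z_N$ and the points $N\al$ are dense, there is $\eta\in(0,1/2)$ with
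\[
|\chi(\Pi_n(x))-1|\le1/10\qquad\text{if }\|n\al\|<\eta,\ |x|<\eta,\ \Pi_n(x)\ne0.
\]
Between the zeros of $\Pi_n$, the argument of $\chi(\Pi_n(x))$ is $tS_n(x)+\pi mnx$ plus a constant. For $\|n\al\|<\eta$, it therefore varies by less than $1$ on each zero-free subinterval of $(-\eta,\eta)$. But $S_n$ has the singularity $-n\al$ in $(-\eta,\eta)$, so $t=0$. By equidistribution, $\Pi_n$ has $(2\eta+o(1))n$ zeros in $(-\eta,\eta)$. For large $n$ there is thus a zero-free subinterval of length $1/(2n)$. This gives $\pi|m|/2<1$, so $m=0$. \qed

\subsection{Cancellation on many scales}
Fix $t>0$ and put
\[
\tau=\min(1,t),\qquad\lambda=\lceil t\rceil+1,\qquad R=C_0\lambda^{30},
\]
where $C_0\ge2$ is a large constant. Note that $t\le\lambda\tau\le3t$. Let $U$ be the unitary operator on $L^2(\mathbb R/\mathbb Z)$ whose powers are
\[
U^hg(x)=e^{itS_h(x)}g(x+h\al).
\]
Let $\omega_g(u)=\sup_{|v|\le u}\|g(\cdot+v)-g\|_2$. If $\bar g$ is obtained by averaging $g$ over each arc $I$ of a partition into arcs of equal length $\ell$, then
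\begin{equation}\label{average}
\|g-\bar g\|_2^2=\frac1{2\ell}\sum_I\int_I\int_I|g(x)-g(y)|^2\dd x\dd y\le\omega_g(\ell)^2.
\end{equation}
We call $g$ \emph{$(m,Q)$-regular} if
\[
\|g\|_2\le m\quad\text{and}\quad\omega_g(u)\le\eps_0\tau m\,(Qu/\lambda^2)^{1/4}\quad\text{for }0<u\le\lambda/Q.
\]
The absolute constant $\eps_0\le1$ is chosen below, before $C_0$. Regularity is preserved when $m$ is increased.

\begin{lem}\label{contract}
Let $q=q_k$ and $1\le A\le q_{k+1}/q$. There is a convex combination $T$ of the operators $U^h$, $0\le h\le(RA-1)q$, that maps $(m,q)$-regular functions to $(m(RA)^{-c_2\tau^2},RAq)$-regular functions.
\end{lem}

\begin{proof}
Let $g$ be $(m,q)$-regular, and define
\[
b=\max\bigl(1,\lfloor A^{1/30}/\lambda\rfloor\bigr),\quad H=\lambda b,\quad w=H^{1/4},\quad T=\frac1H\sum_{j=0}^{H-1}U^{jb^4q}.
\]
Since $b^{30}\le A$ and $H\ge\max(2,\lambda,A^{1/30}/2)$, we have
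\begin{equation}\label{sizes}
C_0H^{30}\le RA\le C_0H^{90}.
\end{equation}
Throughout the proof, $s=jb^4$ with $1\le j<H$. Then $s\le H^5\le RA-1$, so the powers in $T$ lie in the stated range.

\emph{Step 1: oscillation.} Let $I$ be an arc of length $1/(bq)$, and let $\varphi(\xi)=|I|^{-1}\int_Ie^{i\xi S_{sq}}$. If $b\ge2$, then $H\le A^{1/30}$, and the second bound of Lemma \ref{osc} applies. If $b=1$, we use the first. In both cases there is an absolute $\xi_0$ with
\[
|\varphi(\xi)|\le\tfrac12\bigl(\xi_0/(\xi b^2)\bigr)^{1/2}\qquad(\xi>0).
\]
If $tb^2\ge\xi_0$, this gives $|\varphi(t)|\le(1+\sqrt{tb^2/\xi_0})^{-1}$. Otherwise, put $n=\lceil\xi_0/(tb^2)\rceil$. Since $1-|\varphi(\xi)|^2$ is the mean of $1-\cos(\xi(S_{sq}(x)-S_{sq}(y)))$ over $I\times I$, the inequality $1-\cos nv\le n^2(1-\cos v)$ yields
\[
3/4\le1-|\varphi(nt)|^2\le n^2(1-|\varphi(t)|^2).
\]
So in this case $1-|\varphi(t)|\gg t^2b^4$. Both $\sqrt t\,b$ and $t^2b^4$ are $\gg\tau^2w$. Hence, for some $c_1\le1$,
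\begin{equation}\label{gain}
|\varphi(t)|\le\frac1{1+z},\qquad z:=c_1\tau^2w.
\end{equation}

\emph{Step 2: contraction.} Put $\theta=z/(1+z)$ and $E=\omega_g(\lambda/(bq))\le\eps_0\tau m/w$. Let $\bar g$ be the average of $g$ over a partition into $bq$ equal arcs. Then $\|g-\bar g\|_2\le E$ by \eqref{average}. Also $\|g(\cdot+sq\al)-g\|_2\le E$, because
\[
\|sq\al\|\le\frac{\lambda b^5}{Aq}\le\frac\lambda{bq}.
\]
By \eqref{gain}, the mean of $|e^{itS_{sq}}-1|^2$ on each arc is at least $2\theta$. Therefore
\[
\|U^{sq}g-g\|_2\ge\|(e^{itS_{sq}}-1)\bar g\|_2-3E\ge\sqrt{2\theta}\,\|g\|_2-5E,
\]
and thus $\|U^{sq}g-g\|_2^2\ge2\theta\|g\|_2^2-10\sqrt{2\theta}\,E\|g\|_2$. As $U$ is unitary,
\begin{align*}
\|Tg\|_2^2&=\|g\|_2^2-\frac1{2H^2}\sum_{j\ne j'}\|U^{|j-j'|b^4q}g-g\|_2^2\\
&\le m^2\Bigl(\frac{1+z/H}{1+z}+\frac{8\eps_0\tau\sqrt\theta}{w}\Bigr).
\end{align*}
The first fraction is at most $(1+z/4)^{-1}$, since $z\le H$ and $H\ge2$. Furthermore,
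\[
\frac{\tau\sqrt\theta}w\ll\min(z,1/z)\ll\frac1{1+z/8}-\frac1{1+z/4}.
\]
For a sufficiently small absolute $\eps_0$, we get $\|Tg\|_2^2\le m^2/(1+z/8)$. Using $w^\gamma\le1+\gamma w$ for $0\le\gamma\le1$, we conclude that
\[
\|Tg\|_2\le m':=mH^{-c_1\tau^2/64}.
\]

\emph{Step 3: regularity.} Let $0<u\le1/q$, and put
\[
\tilde g=g(\cdot+sq\al),\qquad\Delta(x)=|e^{itS_{sq}(x+u)}-e^{itS_{sq}(x)}|\le2.
\]
The function $S_{sq}$ is a sum of $s$ translates of $S_q$. By Lemma \ref{block}\,(iii), $\int_I\Delta^2\ll(st)^2u$ whenever $|I|\le1/q$. Hence, if $v$ is constant on each arc of a partition into $2^lq$ equal arcs,
\[
\|\Delta v\|_2\ll st\,(2^lqu)^{1/2}\|v\|_2.
\]
Let $g_l$ be the averages of $\tilde g$ over nested partitions of this kind, and let $L\ge0$ be minimal with $2^{-L}\le qu$. By \eqref{average}, $\|\tilde g-g_l\|_2\le\tau m2^{-l/4}$. Writing $\tilde g=g_0+\sum_{l=1}^L(g_l-g_{l-1})+(\tilde g-g_L)$, we obtain
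\[
\|\Delta\tilde g\|_2\ll stm\sum_{l=0}^L(2^lqu)^{1/2}2^{-l/4}+\tau m(qu)^{1/4}\ll stm\,(qu)^{1/4}.
\]
Translation by $u$ changes $U^{sq}g$ by at most $\omega_g(u)+\|\Delta\tilde g\|_2$ in norm. Since $st\le H^6\tau$ and $m\le Hm'$,
\[
\omega_{Tg}(u)\le CH^7\tau m'(qu)^{1/4}\qquad(u\le1/q).
\]
Choose $C_0\ge(C/\eps_0)^4$. By \eqref{sizes}, $RA/\lambda^2\ge C_0H^{28}$ and $\lambda/(RAq)\le1/q$. So $Tg$ is $(m',RAq)$-regular. Finally, the upper bound in \eqref{sizes} and $H\ge2$ give $m'\le m(RA)^{-c_2\tau^2}$ for an absolute $c_2>0$.
\end{proof}

\begin{proposition}\label{kernel}
For every real $n\ge1$, some convex combination $g$ of the functions $e^{itS_h}$, $0\le h\le n$, is $((n/R)^{-c_2\tau^2},n)$-regular.
\end{proposition}

\begin{proof}
We use induction on $\lfloor n\rfloor$. For $n<R$, take $g=1$. Otherwise, choose $k$ with $q_k\le n/R<q_{k+1}$. Apply Lemma \ref{contract} with $A=n/(Rq_k)$ to the function already constructed for $q_k\le n/2$. Since $e^{itS_h}=U^h1$, the result has the required form.
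\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Let $\Phi(t)=M^{-1}\sum_{N=1}^Me^{itX_N}$. For (a), we may assume that $M$ is large and $0<t\le M^{1/2400}$. Choose $q=q_k$ with $q_k\le M<q_{k+1}$.

\emph{Case 1: $q\ge M^{1/10}$.} Then $\lambda\ll q^{1/240}$ and $R\ll q^{1/8}$. Take $g$ from Proposition \ref{kernel} with $n=q^{1/4}$, so that $|g|\le1$ and $\|g\|_2\ll q^{-c_2\tau^2/8}$. Shifting $N$ by $h\le n$ changes $M\Phi(t)$ by at most $2n$. Since $X_{N+h}=X_N+S_h(N\al)$, averaging over $h$ gives
\[
M|\Phi(t)|\le\sum_{N=1}^M|g(N\al)|+2n.
\]
Consider any $q$ consecutive indices $N$. The circle can be partitioned into arcs $I_N$ of length $1/q$, each lying within $2/q$ of the corresponding point $N\al$. All but $O(n\sqrt q)$ of these indices satisfy $\|(N+h)\al\|\ge4/\sqrt q$ for $1\le h\le n$. For these we have $g'\ll tn\sqrt q$ within $2/q$ of $N\al$, and so
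\[
|g(N\al)|\le q\int_{I_N}|g|+O(tn/\sqrt q).
\]
The sum over the $q$ indices is thus at most $q\|g\|_2+O(\lambda n\sqrt q)$. Covering $\{1,\ldots,M\}$ by at most $2M/q$ such segments, we get
\[
\Phi(t)\ll q^{-c_2\tau^2/8}+\lambda q^{-1/4},
\]
as required. This case includes $M=q_k$, and the argument applies to any $M$ consecutive positive integers.

\emph{Case 2: $q<M^{1/10}$.} We may assume $t\ge M^{-1/20}$, since (a) is trivial otherwise. Let $\delta=\delta_k<1/M$ and $J=\lfloor M^{1/10}\rfloor$. For $M^{3/4}\le v\le M-M^{3/4}$, we have $\|v\delta\|\ge M^{3/4}\delta$, and $f(v\delta)$ has derivative $O(M^{-3/4})$ in $v$. By Lemma \ref{block}\,(ii), for $1\le j<J$ and $2M^{3/4}\le N\le M-2M^{3/4}$,
\[
X_{N+jq}-X_N=jf(N\delta)+O(j^2qM^{-3/4}).
\]
The second derivative of $v\mapsto f(v\delta)$ is negative and $\gg M^{-2}$ in absolute value on $(0,M)$. Comparing with an integral and applying van der Corput's lemma, we find
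\begin{align*}
\sum_{N=1}^Me^{it(X_{N+jq}-X_N)}&=\int_0^Me^{itjf(v\delta)}\dd v+O(M^{3/4})\\
&\ll M(tj)^{-1/2}+M^{3/4}.
\end{align*}
Average $\Phi(t)$ over the shifts $N\mapsto N+jq$, $0\le j<J$. The Cauchy--Schwarz inequality then gives
\[
|\Phi(t)|^2\ll J^{-1}+(tJ)^{-1/2}+M^{-1/4}\ll M^{-1/40}.
\]
This proves (a).

For (b), define
\[
\rho_M(y)=\frac1{2\pi}\int_{-1}^1\Phi(t)e^{-ity}\dd t.
\]
By (a), $\|\rho_M^{(j)}\|_\infty\ll\int_{\mathbb R}|t|^jM^{-ct^2}\dd t\ll_j(\log M)^{-(j+1)/2}$. Selberg's functions \cite[Chapter 1]{Mo} are continuous integrable functions $\chi^-\le1_I\le\chi^+$ with $\int|\chi^\pm-1_I|\ll M^{-c}$, whose transforms $\widehat{\chi^\pm}(t)=\int\chi^\pm(y)e^{-ity}\dd y$ vanish for $|t|>M^c$. Using $\widehat{\chi^\pm}=\widehat{1_I}+O(M^{-c})$, the bound $|\widehat{1_I}(t)|\le2/|t|$ and (a), we get
\[
\int\chi^\pm\dd\mu_M=\frac1{2\pi}\int\widehat{\chi^\pm}(t)\Phi(t)\dd t=\int_I\rho_M+O(M^{-c}\log M).
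\]
Decreasing $c$ completes the proof of Theorem \ref{main}.

Part (i) of Corollary \ref{cor} follows from the Erd\H{o}s--Tur\'an inequality and (a) with $t=2\pi m/\log10$, $1\le m\le M^c/3$. In part (ii), (b) shows that the functions $z\mapsto\sigma_M\rho_M(m_M+\sigma_Mz)$ are uniformly Lipschitz. By (b) and the assumption, their integrals over bounded intervals converge uniformly to those of the Gaussian density. So the functions themselves converge uniformly to that density, and (b) gives the claim. \qed

\subsection{Proof of Theorem \ref{local}}
The first assertion is part of Bernstein's theorem. Put $k=K-1$ and $M=q_K$, and use the notation of Lemma \ref{large}. Since $a/(k\log k)\to\infty$, the theorem of Diamond and Vaaler forces $a$ to be the largest of $a_1,\ldots,a_K$, with $a_1+\dots+a_k\ll k\log k$. By \eqref{upper}, $S_r(x)\le Ck\log k$ for all $r<q$ and all $x$. Also $X_r=X_q-S_{q-r}(r\al)$, and $X_q=-\log a+O(1)$ by \eqref{step1}. Hence $X_r=o(a)$ for $r<q$, and \eqref{profile} becomes
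\begin{equation}\label{profile2}
X_N=a\Lambda(N\delta)+o(a)\qquad(0\le N<M).
\end{equation}
Let $W=k^{1/10}$ and $J=[y-W,y+W]$. We claim that, uniformly for $|y|\le(V-\eps)a$,
\begin{equation}\label{window}
\mu_M(J)=\frac{2W}a\bigl(D(y/a)+o(1)\bigr).
\end{equation}
By compactness and the continuity of $D$, we may assume that $y/a\to z$. Fix a residue class of $N$ modulo $q$. The points $N\delta$, $N<M$, have spacing $\sim1/a$ and fill $[0,1]$, as $M\delta\to1$. By \eqref{profile2}, $X_N\in J$ requires $N\delta$ to be within $o(1)$ of a solution $u\in[0,1]$ of $\Lambda(u)=z$.

If $0<u<1$, then $f(u)\ne0$. By \eqref{step2} and \eqref{profile2}, $X_N$ crosses $J$ monotonically as $N\delta$ passes $u$, with increments $f(u)+o(1)$. This gives $(2+o(1))W/|f(u)|$ values in $J$. If $u\in\{0,1\}$, the increments tend to $-\infty$ by \eqref{step1}, which gives $o(W)$ values. All these estimates are uniform in the residue class. Since $q/M\sim1/a$, \eqref{window} follows.

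We now use Theorem \ref{main}\,(b) and Taylor's formula. The linear term integrates to zero over $J$, so
\[
\rho_M(y)=\frac1{2W}\int_J\rho_M+O(W^2k^{-3/2})=\frac{D(y/a)+o(1)}a+O(k^{-13/10}).
\]
The last error is $o(1/a)$, because $a\ll k\log^2k$. Integrate over $I$ and apply Theorem \ref{main}\,(b) again. Its error $M^{-c}$ is $o(|I|/a)$, and $M/a\sim q_{K-1}$. \qed

\subsection{Proof of Theorem \ref{gaps}}
Choose $K$ with $q_{K+2}\le M<q_{K+3}$, and put
\[
Y=\frac{12V}{\pi^2}\log M\log\log M\asymp K\log K.
\]
By \eqref{extreme}, there is $1\le N_-<q_{K-2}$ with $X_{N_-}\le-(1-o(1))Y$. By \eqref{reflect}, $N_+:=q_K-1-N_-$ satisfies $X_{N_+}\ge(1-o(1))Y$.

Let $l=\lfloor\eta K\rfloor$ and $Q=q_l$, where $\eta>0$ is small in terms of $\eps$. Then $N_+-N_-\ge q_{K-3}\ge2Q$. Let $a_{j+1}$ be the largest of $a_1,\ldots,a_l$, and let $\mathcal R$ be the set of $0\le r<Q$ whose Ostrowski digit $b_j$ is at most $K$. Lowering a digit preserves admissibility, so the number of $r$ with a given value of $b_j$ is non-increasing in that value. Hence $\#\mathcal R\gg Q/\log^2K$. By \eqref{upper} and the theorem of Diamond and Vaaler,
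\[
S_r(x)\le C(K+l\log l)\le\eps Y/2\qquad(r\in\mathcal R,\ x\in\mathbb R).
\]
By the pigeonhole principle, there is $0\le h<2Q$ such that $\mathcal R'=\{r\in\mathcal R:h-r\in\mathcal R\}$ has $\gg Q/\log^4K$ elements. For $r\in\mathcal R'$ and $|y|\le(1-\eps)Y$, we then have
\begin{equation}\label{cross}
X_{N_-+r}\le X_{N_-}+\eps Y/2<y<X_{N_+}-\eps Y/2\le X_{N_+-h+r}.
\end{equation}

The Ostrowski expansion of $N_+-h-N_-$ gives a path $N_-=N_0<N_1<\dots<N_n=N_+-h$ whose steps are denominators $q_k$ with $k<K$, where $n\le a_1+\dots+a_K\ll K\log^2K$. By \eqref{upper}, each step increases $X_{N_m+r}$ by at most $W:=C\log K$. By \eqref{cross}, for each $r\in\mathcal R'$ some $X_{N_m+r}$ lies in $[y,y+W]$. So the measure
\[
\nu(I)=\frac1Q\sum_{m=0}^n\#\{0\le r<Q:X_{N_m+r}\in I\}
\]
satisfies $\nu([y-W,y+W])\gg\log^{-4}K$.

Apply the last assertion of Theorem \ref{main} to each of these $n+1$ segments, and let $\rho$ be the sum of the resulting functions. Then
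\[
\nu(I)=\int_I\rho+O(K^2Q^{-c}),\qquad\|\rho''\|_\infty\ll_\eta K^{-1/2}\log^2K.
\]
As in the previous proof, for $|y|\le(1-\eps)Y$ and large $K$,
\[
\rho(y)\ge\frac1{2W}\int_{y-W}^{y+W}\rho-W^2\|\rho''\|_\infty\gg\log^{-5}K.
\]
Consequently $\nu(I)>0$ for every interval $I$ of length at least $Q^{-c/2}$ in this range. All indices counted by $\nu$ are at most $q_K+Q\le M$. Since $Q\ge M^{\eta/2}$ for large $M$, we may take $\kappa=c\eta/4$. \qed

\end{document}
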